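\documentclass[12pt]{amsart}
\usepackage{times}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Mk}{M_k(\mathbb C)}
\newcommand{\Msa}{M_k^{sa}(\mathbb C)}

\begin{document}

\title[Free entropy dimension of hyperfinite algebras]{A short computation of the free entropy dimension of hyperfinite von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Jung computed the modified free entropy dimension $\delta_0$ of any finite set of self-adjoint generators of a hyperfinite von Neumann algebra with a normal, tracial state. We give a short proof of his formula, of his lower bound for arbitrary algebras with finite dimensional approximants, and of hyperfinite monotonicity. The proof starts from Voiculescu's definition and treats all algebras at once. The lower bound comes from one integration by parts on the unitary group, and the upper bound from a shortest path to a coset.
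\end{abstract}

\maketitle

\section{Introduction}

Suppose $x$ is a tuple of self-adjoint $k\times k$ matrices. Its orbit under unitary conjugation is a manifold of dimension $k^2-\dim\{x\}'$. If $x$ generates the algebra $\oplus_i M_{k_i}(\mathbb C)$ and the unit of the $i$th summand has normalized trace $\alpha_i$, then that summand occurs with multiplicity $\alpha_ik/k_i$. The orbit therefore has dimension $k^2(1-\sum_i\alpha_i^2/k_i^2)$.

Voiculescu's free entropy dimension (\cite{V2}, \cite{V3}) measures the set of all matrix tuples which approximate given operators in moments. Jung showed in \cite{J} that for generators of a hyperfinite algebra it is given by the count above. The difficulty is that $k$ tends to infinity before the scale of measurement tends to $0$, so the count must be replaced by volume estimates which are uniform in $k$. The purpose of this paper is to obtain those estimates by a short route.

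\subsection{Definitions and Properties}
Let $M$ be a von Neumann algebra with a normal, tracial state $\varphi$, and let $a=(a_1,\ldots,a_n)$ be a tuple of self-adjoint elements of $M$. The moments of $a$ are the numbers $\varphi(a_{i_1}\cdots a_{i_p})$. Moments of matrices are taken with the normalized trace $\tr_k=k^{-1}\Tr$.

The microstate space $\Gamma_\rho(a;m,k,\gamma)$ consists of the $x\in(\Msa)^n$ with all $\|x_i\|\le\rho$ whose moments of degree at most $m$ differ from those of $a$ by less than $\gamma$. For a second self-adjoint tuple $c$, the projection of $\Gamma_\rho(a,c;m,k,\gamma)$ onto the first $n$ coordinates is written $\Gamma_\rho(a:c;m,k,\gamma)$. Let $\vol$ be Lebesgue measure for the norm $\|x\|_2=(\sum_i\Tr(x_i^*x_i))^{1/2}$, and put
\[
\chi(a:c)=\sup_{\rho>0}\ \inf_{m,\gamma}\ \limsup_{k\to\infty}\left[k^{-2}\log\vol(\Gamma_\rho(a:c;m,k,\gamma))+\frac n2\log k\right].
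\]
Let $s=(s_1,\ldots,s_n)$ be a free family of semicircular elements with spectrum $[-1,1]$, free from $M$. Thus $\varphi(s_i^2)=1/4$. The modified free entropy dimension is
\[
\delta_0(a)=n+\limsup_{\epsilon\to0}\frac{\chi(a+\epsilon s:s)}{|\log\epsilon|}.
\]
It depends only on the moments of $a$. We say that $a$ has finite dimensional approximants if there is a $\rho$ such that, for each $m$ and $\gamma$, the set $\Gamma_\rho(a;m,k,\gamma)$ is nonempty for all large $k$. This is implied by the condition of the same name in \cite{J}.

\subsection{Results}
There is a central decomposition
\[
M\simeq M_0\oplus\Big(\bigoplus_{i\ge1}M_{k_i}(\mathbb C)\Big)\oplus M_\infty,\qquad
\varphi\simeq\alpha_0\varphi_0\oplus\Big(\bigoplus_{i\ge1}\alpha_i\tr_{k_i}\Big)\oplus0,
\]
in which $M_0$ is either zero or diffuse with a faithful trace $\varphi_0$, and the family of matrix summands is countable and possibly empty. Set
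\[
\beta(M)=\sum_{i\ge1}\frac{\alpha_i^2}{k_i^2}.
\]

\begin{theorem}[Jung]\label{main}
Suppose $a=(a_1,\ldots,a_n)$ is a tuple of self-adjoint generators for $M$.
\begin{enumerate}
\item If $a$ has finite dimensional approximants, then $\delta_0(a)\ge1-\beta(M)$.
\item If $M$ is hyperfinite, then $\delta_0(a)=1-\beta(M)$.
\end{enumerate}
\end{theorem}

The proof in \cite{J} rests on Szarek's metric entropy bounds for homogeneous spaces \cite{Sz}. Its lower bound handles diffuse algebras and finite dimensional algebras separately, the latter by adapting Szarek's argument to the $2$-norm with the help of Saint Raymond's volume computations \cite{SR}. The two cases are then spliced together.

Later work shortened parts of this. Jung \cite{J2} expressed $\delta_0$ through packing numbers, and Hadwin and Shen \cite{HS1} developed the method of covering microstate spaces by neighborhoods of unitary orbits. Shlyakhtenko \cite{Sh} used stationary solutions of free stochastic differential equations to bound $\delta_0$ from below by the dimension of a space of derivations. He observed that the inner derivations give Jung's bound $\delta_0\ge1$ for diffuse algebras.

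Our lower bound uses the same linear object as \cite{Sh}, the map $w\mapsto([x_i,w])_i$, but applies it directly to unitary matrices. A unitary which nearly commutes with $x$ is near the subspace on which this map is small. Hadwin and Shen use this observation for one diagonal matrix in \cite[Section 3.2]{HS2}. Their covering argument sees the real dimension of the subspace, which is twice what one wants, unless the subspace is an algebra. What we add is the inequality
\[
\int_{U_k}e^{-\lambda\|Pu\|_2^2}\,du\le\Big(1+\frac{2\lambda}{k}\Big)^{-r/2},
\]
valid for \emph{every} orthogonal projection $P$ of rank $r$ on the complex Hilbert space $\Mk$. It has the right exponent and needs no algebraic structure, so no cases arise. The Cauchy--Schwarz inequality turns it into the required volume estimate. Its proof uses the standard technique of integration by parts on $U_k$, but we know of no earlier source for the inequality or for this use of it.

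The upper bound keeps Jung's outline: approximate $M$ by a finite dimensional algebra and cover one orbit. The saving is that a covering in the $2$-norm suffices, and a standard fact about geodesics reduces this to covering a Euclidean ball.

We use no result of \cite{J}, \cite{J2}, \cite{Sz} or \cite{SR}, and no property of free entropy beyond its definition. Apart from textbook facts on von Neumann algebras and compact groups, the proof of Theorem \ref{main} needs only the two facts on Gaussian matrices recalled in Section 2.

Section 3 identifies $\beta(M)$ with the trace of a projection. Sections 4 and 5 prove the upper and lower bounds, and Section 6 collects the consequences. The two estimates on the unitary group are proved in Section 7.

\section{Definitions and notation}

From now on $a=(a_1,\ldots,a_n)$ generates $M$ and $R=\max_i\|a_i\|$. Discarding $M_\infty$ changes no moments and preserves hyperfiniteness, so we assume that $\varphi$ is faithful. Subalgebras of $M$ contain the unit $I$ and carry the restricted trace.

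We write $|\cdot|_2$ for the $2$-norm of a tracial state, extended to tuples by $|x|_2^2=\sum_i|x_i|_2^2$. On $k\times k$ matrices $\|\cdot\|_2=\sqrt k\,|\cdot|_2$. The Haar probability measure on the unitary group $U_k$ is $du$. Unitaries act on tuples by $uxu^*=(ux_iu^*)_i$, and $U(x)$ is the orbit of $x$.

For an element $b$ of an algebra $B$ put $D(b)=b\otimes1-1\otimes b\in B\otimes B^{op}$. For a self-adjoint tuple $x$ put
\[
L_x=\sum_iD(x_i)^2\ge0.
\]
We identify $\Mk\otimes\Mk^{op}$ with the algebra of all operators on the Hilbert space $(\Mk,\|\cdot\|_2)$ by $(b\otimes c)w=bwc$. Then $\tr_k\otimes\tr_k$ is the normalized trace and $D(b)w=bw-wb$.

Let $G^{(k)}$ be the centered Gaussian vector in $((\Msa)^n,\|\cdot\|_2)$ with covariance $1/(4k)$ times the identity. Its entries are independent GUE matrices with $\mathbb E\tr_k((G_i^{(k)})^2)=1/4$. We use two standard facts.
\begin{itemize}
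\item There is a constant $c$ such that $\mathbb P(\max_i\|G_i^{(k)}\|\le c)\to1$ (\cite[Section 2.3]{T}).
\item Suppose the deterministic tuples $x^{(k)}\in(\Msa)^n$ are bounded in operator norm and converge in moments to $a$. Then each moment of $(x^{(k)},G^{(k)})$ converges in probability to the corresponding moment of $(a,s)$. This is Voiculescu's asymptotic freeness theorem (\cite{V4}, \cite[Theorem 5.4.5]{AGZ}).
\end{itemize}

\section{A Trace Computation}

The number $\beta(M)$ is the zeroth $L^2$-Betti number of Connes and Shlyakhtenko \cite{CS}. The description below comes from that circle of ideas, and we include the proof. Let $\nu$ be the distribution of $L_a\in M\bar\otimes M^{op}$ with respect to $\varphi\otimes\varphi$.

\begin{lemma}\label{kernel}
$\nu(\{0\})=\beta(M)$. Moreover $\beta(N)\ge\beta(M)$ for every von Neumann subalgebra $N\subset M$.
\end{lemma}

\begin{proof}
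Let $p=p_M\in M\bar\otimes M^{op}$ be the infimum of the kernel projections of the $D(b)$, $b\in M$. We first show that $(\varphi\otimes\varphi)(p)=\beta(M)$.

If $e\in M$ is a projection, then $(e\otimes1)p=(e\otimes1)^2p=(e\otimes e)p$. Hence $p\le\sum_je_j\otimes e_j$ whenever the projections $e_j$ sum to $I$. In particular $p=\sum_{i\ge0}p_i$, where $p_i=(z_i\otimes z_i)p$ and $z_i$ is the unit of the $i$th summand of $M$. Splitting $z_0$ into $l$ projections of equal trace gives $(\varphi\otimes\varphi)(p_0)\le\alpha_0^2/l$ for every $l$, so $p_0=0$. For $i\ge1$, view $p_i$ as an operator on $M_{k_i}(\mathbb C)$. It is the projection onto the matrices commuting with all others, so it has rank one and $(\varphi\otimes\varphi)(p_i)=\alpha_i^2/k_i^2$. This proves the formula.

The formula applies equally to $N$. Since $p_N\ge p_M$, we get $\beta(N)\ge\beta(M)$.

Finally let $q\ge p$ be the kernel projection of $L_a$, so that $D(a_i)q=0$ for each $i$. The set of $b\in M$ with $D(b)q=0$ is a $\sigma$-weakly closed subspace containing $I$. It is an algebra, because $D(bc)=(b\otimes1)D(c)+(1\otimes c)D(b)$. So it is all of $M$, and $q=p$.
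\end{proof}

\section{Upper Bound}

In this section $M$ is hyperfinite. We show that the microstates for $a+\epsilon s$ lie near a single orbit, and then cover that orbit.

Fix $\epsilon>0$. By Kaplansky's Density Theorem there are a finite dimensional $*$-subalgebra $N\subset M$ and a self-adjoint tuple $b\in N^n$ with
\[
\|b_i\|\le R,\qquad|a-b|_2<\epsilon/2.
\]
Write $N=\oplus_jM_{n_j}(\mathbb C)$ and $\varphi|_N=\oplus_j\lambda_j\tr_{n_j}$. Let $\sigma_k:N\to\Mk$ be the $*$-homomorphism which repeats the $j$th summand $\lfloor\lambda_jk/n_j\rfloor$ times along the diagonal and has zeros in the remaining places. Then $\tr_k\circ\sigma_k\to\varphi|_N$, and by Lemma \ref{kernel}
\begin{equation}\label{commutant}
k^{-2}\dim\sigma_k(N)'\ge k^{-2}\sum_j\lfloor\lambda_jk/n_j\rfloor^2\longrightarrow\beta(N)\ge\beta(M).
\end{equation}

\begin{remark}\label{approx}
Given $m$ and $\gamma$, take $\epsilon$ so small that the moments of $b$ of degree at most $m$ are within $\gamma/2$ of those of $a$. Then $\sigma_k(b)\in\Gamma_R(a;m,k,\gamma)$ for all large $k$. Thus $a$ has finite dimensional approximants.
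\end{remark}

The next lemma plays the part of Lemmas 3.1--3.3 of \cite{J}. We prove it by the usual ultraproduct argument.

\begin{lemma}\label{near}
For each $\rho>0$ there is an $m$ such that, for all $k\ge m$, every element of $\Gamma_\rho(a+\epsilon s:s;m,k,1/m)$ is at $|\cdot|_2$-distance less than $\sqrt n\,\epsilon$ from $U(\sigma_k(b))$.
\end{lemma}

\begin{proof}
Otherwise, for each $m$ there are $k_m\ge m$ and
\[
(y^{(m)},z^{(m)})\in\Gamma_\rho(a+\epsilon s,s;m,k_m,1/m)
\]
with $y^{(m)}$ at distance at least $\sqrt n\,\epsilon$ from $U(\sigma_{k_m}(b))$. Let $Q$ be the tracial ultraproduct of the $M_{k_m}(\mathbb C)$ along a free ultrafilter. It is a finite factor. Our sequences define tuples $y,z\in Q^n$ and a trace preserving embedding $\sigma:N\to Q$. Since $y-\epsilon z$ has the moments of $a$, there is a trace preserving embedding $\theta:M\to Q$ with $\theta(a)=y-\epsilon z$.

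Let $e^j_{pq}$ be matrix units for $N$. Projections of equal trace in $Q$ are equivalent, so there are $v_j\in Q$ with $v_j^*v_j=\sigma(e^j_{11})$ and $v_jv_j^*=\theta(e^j_{11})$. Then $u=\sum_{j,p}\theta(e^j_{p1})v_j\sigma(e^j_{1p})$ is a unitary and $u\sigma(\cdot)u^*=\theta$ on $N$. Hence
\[
|y-u\sigma(b)u^*|_2\le|a-b|_2+\epsilon|z|_2<\frac\epsilon2+\frac{\sqrt n\,\epsilon}2\le\sqrt n\,\epsilon.
\]
Representing $u$ by a sequence of unitary matrices gives a contradiction.
\end{proof}

\begin{lemma}\label{cover}
Suppose $A\subset\Mk$ is a unital $*$-subalgebra and $w\in(\Msa)^n$ commutes with $A$, with all $\|w_i\|\le R$. Then $U(w)$ is covered by at most $(1+2\pi/\epsilon)^{k^2-\dim A}$ closed $|\cdot|_2$-balls of radius $2R\sqrt n\,\epsilon$.
\end{lemma}

The proof is in the Addendum.

\begin{theorem}\label{upper}
If $M$ is hyperfinite, then for every $\epsilon>0$
\[
\chi(a+\epsilon s:s)\le n\log\epsilon+(1-\beta(M))\log\Big(1+\frac{2\pi}\epsilon\Big)+n\log\big((1+2R)\sqrt{2\pi e}\big).
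\]
Consequently $\delta_0(a)\le1-\beta(M)$.
\end{theorem}

\begin{proof}
Fix $\rho$ and take $m$ from Lemma \ref{near}. Apply Lemma \ref{cover} with $w=\sigma_k(b)$ and $A=\sigma_k(N)'$. For $k\ge m$ the set $\Gamma_\rho(a+\epsilon s:s;m,k,1/m)$ is covered by at most $(1+2\pi/\epsilon)^{k^2-\dim A}$ balls of $\|\cdot\|_2$-radius $(1+2R)\epsilon\sqrt{nk}$. A ball of radius $r$ in $\mathbb R^d$ has volume at most $(2\pi er^2/d)^{d/2}$, and here $d=nk^2$. So the microstate space has volume at most
\[
\Big(1+\frac{2\pi}\epsilon\Big)^{k^2-\dim A}\Big(\frac{2\pi e(1+2R)^2\epsilon^2}{k}\Big)^{nk^2/2}.
\]
Take logarithms and use \eqref{commutant}. The resulting bound does not depend on $\rho$.
\end{proof}

\section{The General Lower Bound}

In this section $M$ is arbitrary and $a$ has finite dimensional approximants. Adding Gaussian noise to a randomly rotated microstate for $a$ produces, with high probability, a microstate for $a+\epsilon s$. We bound the $L^2$-norm of the density of this random tuple. A set which it is likely to hit must then have large volume.

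\begin{lemma}\label{laplace}
Suppose $P$ is an orthogonal projection of rank $r$ on the complex Hilbert space $\Mk$. Then for every $\lambda\ge0$
\[
\int_{U_k}e^{-\lambda\|Pu\|_2^2}\,du\le\Big(1+\frac{2\lambda}k\Big)^{-r/2}.
\]
\end{lemma}

This too is proved in the Addendum.

\begin{lemma}\label{volume}
Suppose $x\in(\Msa)^n$, $\epsilon,t>0$, and $L_x$ has $r$ eigenvalues greater than $t$, counted with multiplicity. If $\Omega\subset(\Msa)^n$ is a Borel set invariant under unitary conjugation and $\mathbb P(x+\epsilon G^{(k)}\in\Omega)\ge1/2$, then
\[
\vol(\Omega)\ge\frac14\Big(\frac{\pi\epsilon^2}k\Big)^{nk^2/2}\Big(1+\frac{2t}{\epsilon^2}\Big)^{r/2}.
\]
\end{lemma}

\begin{proof}
Let $g$ be the density of $\epsilon G^{(k)}$ and put $f(y)=\int_{U_k}g(y-uxu^*)\,du$. Both $g$ and $\Omega$ are invariant, so $\int_\Omega f=\mathbb P(x+\epsilon G^{(k)}\in\Omega)\ge1/2$. By the Cauchy--Schwarz inequality,
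\[
\frac14\le\vol(\Omega)\int f^2.
\]
The convolution $g*g$ is the Gaussian density with covariance $\epsilon^2/(2k)$ times the identity. By Fubini's theorem and the invariance of Haar measure,
\[
\int f^2=\int_{U_k}(g*g)(uxu^*-x)\,du
=\Big(\frac k{\pi\epsilon^2}\Big)^{nk^2/2}\int_{U_k}e^{-k\|uxu^*-x\|_2^2/\epsilon^2}\,du.
\]
If $P$ is the spectral projection of $L_x$ for $(t,\infty)$, then
\[
\|uxu^*-x\|_2^2=\sum_i\|x_iu-ux_i\|_2^2=\langle L_xu,u\rangle\ge t\|Pu\|_2^2.
\]
Now apply Lemma \ref{laplace} with $\lambda=kt/\epsilon^2$.
\end{proof}

\begin{theorem}\label{lower}
If $a$ has finite dimensional approximants, then for all $\epsilon,t>0$
\[
\chi(a+\epsilon s:s)\ge n\log\epsilon+\frac{\nu((t,\infty))}2\log\Big(1+\frac{2t}{\epsilon^2}\Big)+\frac n2\log\pi.
\]
Consequently $\delta_0(a)\ge1-\beta(M)$.
\end{theorem}

\begin{proof}
A diagonal argument gives tuples $x^{(k)}\in(\Msa)^n$ with all $\|x_i^{(k)}\|\le\rho_0$ which converge in moments to $a$. Each moment of $L_{x^{(k)}}$ is a fixed linear combination of products of two moments of $x^{(k)}$, so it converges to the corresponding moment of $L_a$. These operators are uniformly bounded, so their spectral distributions converge weakly to $\nu$. If $r_k$ is the number of eigenvalues of $L_{x^{(k)}}$ in the open set $(t,\infty)$, it follows that
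\[
\liminf_{k\to\infty}k^{-2}r_k\ge\nu((t,\infty)).
\]

Put $\rho=\rho_0+(1+\epsilon)c$ and fix $m$ and $\gamma$. The set $\Omega_k=\Gamma_\rho(a+\epsilon s:s;m,k,\gamma)$ is $\sigma$-compact and invariant under unitary conjugation. By the two facts in Section 2, with probability tending to $1$,
\[
(x^{(k)}+\epsilon G^{(k)},G^{(k)})\in\Gamma_\rho(a+\epsilon s,s;m,k,\gamma),
\]
and so $x^{(k)}+\epsilon G^{(k)}\in\Omega_k$. For large $k$, Lemma \ref{volume} therefore gives
\[
k^{-2}\log\vol(\Omega_k)+\frac n2\log k\ge\frac n2\log(\pi\epsilon^2)+\frac{r_k}{2k^2}\log\Big(1+\frac{2t}{\epsilon^2}\Big)-\frac{\log4}{k^2}.
\]
Since $m$ and $\gamma$ were arbitrary, the first assertion follows. Divide it by $|\log\epsilon|$ and let $\epsilon\to0$ to get $\delta_0(a)\ge\nu((t,\infty))$. As $t\to0$ the right side tends to $1-\nu(\{0\})$, which is $1-\beta(M)$ by Lemma \ref{kernel}.
\end{proof}

Theorem \ref{lower} is part (1) of Theorem \ref{main}. Together with Remark \ref{approx} and Theorem \ref{upper} it gives part (2).

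\section{Consequences and a Final Remark}

The other main results of \cite{J} follow at once. In both corollaries $M$ is arbitrary and $a$ has finite dimensional approximants.

\begin{corollary}[Hyperfinite Monotonicity]
If $b=(b_1,\ldots,b_p)$ is a self-adjoint tuple generating a hyperfinite von Neumann subalgebra $N\subset M$, then $\delta_0(b)\le\delta_0(a)$.
\end{corollary}

\begin{proof}
By Theorem \ref{main} and Lemma \ref{kernel}, $\delta_0(b)=1-\beta(N)\le1-\beta(M)\le\delta_0(a)$.
\end{proof}

\begin{corollary}
If $M$ has a diffuse von Neumann subalgebra $N$, then $\delta_0(a)\ge1$. If $N$ is also hyperfinite and regular in $M$, then $\delta_0(a)=1$.
\end{corollary}

\begin{proof}
Since $\beta(M)\le\beta(N)=0$, the first statement follows from Theorem \ref{lower}. For the second we use, as Jung does, Voiculescu's theorem \cite{V3} that $\delta_0\le1$ for any self-adjoint generators of an algebra with a regular diffuse hyperfinite subalgebra.
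\end{proof}

\begin{remark}
The estimates in Theorems \ref{upper} and \ref{lower} hold for every $\epsilon$. So for hyperfinite $M$ the upper limit in the definition of $\delta_0(a)$ is a limit.
\end{remark}

\section{Addendum}

It remains to prove the two estimates on $U_k$. Both are statements about matrices of one fixed size, and neither depends on the preceding sections.

\begin{proof}[Proof of Lemma \ref{cover}]
Let $H$ be the unitary group of $A$. Let $V$ be the orthogonal complement in $\Msa$ of the self-adjoint part of $A$. Its real dimension is $k^2-\dim A$. We claim that every coset $uH$ contains an element $e^{ih}$ with $h\in V$ and $|h|_2\le\pi$.

Measuring lengths of paths with $|\cdot|_2$ gives a bi-invariant Riemannian metric on $U_k$, whose geodesics from the identity are the one parameter subgroups. So there is a shortest path from the identity to the compact set $uH$, and it has the form $e^{ith}$, $0\le t\le1$, with $h$ self-adjoint. Its length is $|h|_2$. This is at most $\pi$, because $u=e^{ih_0}$ for a self-adjoint $h_0$ with $\|h_0\|\le\pi$. For self-adjoint $g\in A$ the path $e^{ith}e^{itg}$ also ends in $uH$. Its velocity is $ie^{ith}(h+g)e^{itg}$, so its length is $|h+g|_2$. Thus $|h+g|_2\ge|h|_2$ for all such $g$, which means that $h\in V$. This proves the claim.

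Since $H$ commutes with $w$, the orbit $U(w)$ is the image of the ball $\{h\in V:|h|_2\le\pi\}$ under $h\mapsto e^{ih}we^{-ih}$. The formula
\[
e^{ih}-e^{ih'}=i\int_0^1e^{ith}(h-h')e^{i(1-t)h'}\,dt
\]
shows that $|e^{ih}-e^{ih'}|_2\le|h-h'|_2$, so this map is $2R\sqrt n$-Lipschitz. By comparison of volumes, a maximal $\epsilon$-separated subset of the ball has at most $(1+2\pi/\epsilon)^{\dim V}$ points. Their images are the required centers.
\end{proof}

\begin{proof}[Proof of Lemma \ref{laplace}]
Let $h_1,\ldots,h_{k^2}$ be the self-adjoint matrices
\[
e_{pp},\qquad\frac{e_{pq}+e_{qp}}{\sqrt2},\qquad\frac{i(e_{pq}-e_{qp})}{\sqrt2}\qquad(p<q).
\]
They satisfy $\sum_jh_j^2=kI$, and for each $u\in U_k$ the $uh_j$ form an orthonormal basis of the complex Hilbert space $\Mk$. For a smooth function $F$ on $U_k$ put $\partial_jF(u)=\frac d{dt}F(ue^{ith_j})|_{t=0}$. Invariance of Haar measure gives $\int\partial_jF\,du=0$.

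Let $E(u)=\|Pu\|_2^2$. Then
\[
\partial_jE=2\operatorname{Re}\langle Pu,iuh_j\rangle,\qquad
\partial_j^2E=2\|P(uh_j)\|_2^2-2\operatorname{Re}\langle Pu,uh_j^2\rangle.
\]
Summing over $j$, and using $\sum_j\|P(uh_j)\|_2^2=r$, we obtain
\[
\sum_j(\partial_jE)^2\le4E,\qquad\sum_j\partial_j^2E=2r-2kE.
\]
Put $Z(\lambda)=\int e^{-\lambda E}\,du$, so that $Z'(\lambda)=-\int Ee^{-\lambda E}\,du$. For $\lambda\ge0$,
\begin{align*}
0=\sum_j\int\partial_j\big(e^{-\lambda E}\partial_jE\big)\,du
&=\int\Big(\sum_j\partial_j^2E-\lambda\sum_j(\partial_jE)^2\Big)e^{-\lambda E}\,du\\
&\ge2rZ(\lambda)+(2k+4\lambda)Z'(\lambda).
\end{align*}
Thus $(\log Z)'\le-r/(k+2\lambda)$. Integrating from $Z(0)=1$ gives $Z(\lambda)\le(1+2\lambda/k)^{-r/2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGZ} Anderson, G. W., Guionnet, A. and Zeitouni, O., {\it An Introduction to Random Matrices}, Cambridge Studies in Advanced Mathematics 118, Cambridge University Press, 2010.

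\bibitem{CS} Connes, A. and Shlyakhtenko, D., {\it $L^2$-homology for von Neumann algebras}, J. Reine Angew. Math. 586 (2005), 125--168.

\bibitem{HS1} Hadwin, D. and Shen, J., {\it Free orbit dimension of finite von Neumann algebras}, J. Funct. Anal. 249 (2007), 75--91.

\bibitem{HS2} Hadwin, D. and Shen, J., {\it Topological free entropy dimension in unital $C^*$-algebras}, J. Funct. Anal. 256 (2009), 2027--2068; arXiv:0704.0667.

\bibitem{J} Jung, K., {\it The free entropy dimension of hyperfinite von Neumann algebras}, Trans. Amer. Math. Soc. 355 (2003), 5053--5089; arXiv:math/0112039.

\bibitem{J2} Jung, K., {\it A free entropy dimension lemma}, Pacific J. Math. 211 (2003), 265--271.

\bibitem{SR} Saint Raymond, J., {\it Le volume des id\'eaux d'op\'erateurs classiques}, Studia Math. 80 (1984), 63--75.

\bibitem{Sh} Shlyakhtenko, D., {\it Lower estimates on microstates free entropy dimension}, Anal. PDE 2 (2009), 119--146; arXiv:0710.4111.

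\bibitem{Sz} Szarek, S., {\it Metric entropy of homogeneous spaces}, Quantum Probability (Gda\'nsk, 1997), Banach Center Publ. 43, Warsaw, 1998, 395--410.

\bibitem{T} Tao, T., {\it Topics in Random Matrix Theory}, Graduate Studies in Mathematics 132, American Mathematical Society, 2012.

\bibitem{V2} Voiculescu, D., {\it The analogues of entropy and of Fisher's information measure in free probability theory, II}, Invent. Math. 118 (1994), 411--440.

\bibitem{V3} Voiculescu, D., {\it The analogues of entropy and of Fisher's information measure in free probability theory, III: the absence of Cartan subalgebras}, Geom. Funct. Anal. 6 (1996), 172--199.

\bibitem{V4} Voiculescu, D., {\it A strengthened asymptotic freeness result for random matrices with applications to free entropy}, Internat. Math. Res. Notices 1998, no. 1, 41--63.

\end{thebibliography}

\end{document}
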